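\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\Large Thermodynamic Hamiltonians that preserve stability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\underline{Abstract}

In the gauge formulation of Balian and Valentin, a process on the manifold
$\mathbb{M}$ that represents a thermodynamic system is part of a Hamiltonian
flow. This flow also transports all other systems, and in general it destroys
the concavity of their entropies. We determine when this can be avoided, for
a system whose entropy is smooth, strongly concave and of Legendre type. Every
process has a smooth stability-preserving Hamiltonian on the whole phase space
if and only if the entropy and the Massieu potential both diverge at the
boundaries of their domains. For a given process, the supremum of the growth
rate of the gauge variable is at least the largest decay rate $\kappa_*$ of
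the relative entropy between two trajectories. Every constant rate above
$\kappa_*$ can be achieved, with the linear conservation laws holding even
outside $\mathbb{M}$, and $\kappa_*$ is finite on any compact range of states.
When the gauge rate has a positive lower bound, preservation of stability
forces exponential relaxation towards $\mathbb{M}$. Heat transfer and an
autocatalytic reaction serve as examples.

\newpage

\section{Introduction and outline}

A thermodynamic system with extensive variables $q=(q^1,\dots,q^n)$ is
described by a concave entropy $S(q)$, whose gradient gives the intensive
variables $\gamma=(\gamma_1,\dots,\gamma_n)$. Balian and Valentin \cite{bv}
treat $q$, $\gamma$ and the entropy $q^0\equiv\sigma$ as independent, and
write $\gamma_i=-p_i/p_0$, where $p_0$ is a gauge variable. In the symplectic
space $\mathbb{T}$ with coordinates $q^i,p_i$ $(i=0,\dots,n)$, a system is
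then a gauge-invariant Lagrangean manifold $\mathbb{M}$. Their main result is
that any process on $\mathbb{M}$, dissipative or not, and any deformation of
one system into another, is generated by a Hamiltonian
$h=-p_0f(\sigma,q,\gamma)$. With subscripts for partial derivatives,
Hamilton's equations are
\begin{equation}
\dot q=f_\gamma,\qquad \dot\gamma=-f_q-\gamma f_\sigma,\qquad
\dot\sigma=\gamma\cdot f_\gamma-f,\qquad \dot p_0=p_0f_\sigma . \tag{1.1}
\end{equation}
We call $f_\sigma$ the \textit{gauge rate}.

These flows respect the thermodynamic identities, but not the concavity of the
entropy. Consider two baths with energies $q^1,q^2$ and inverse temperatures
$\beta_1(q^1),\beta_2(q^2)$, which exchange heat with a response coefficient
$L>0$. The Hamiltonian proposed in \cite{bv} is
\begin{equation}
f=\tfrac12L\left[(\gamma_1-\gamma_2)^2-(\beta_1-\beta_2)^2\right]. \tag{1.2}
\end{equation}
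It gives the right motion on $\mathbb{M}$, but it turns some other stable
systems into unstable ones. Moreover, as observed in \cite{bv}, small errors
in the equations of state grow exponentially. The authors note at the end of
their paper that the sign of the thermodynamic metric imposes conditions on
$h$. They do not decide whether these conditions can be met for a given
process.

The formalism has since been extended to open and interconnected systems by
van der Schaft and Maschke \cite{schaft}. The growth of errors has also
received attention. The stability of lifted dynamics was studied in
\cite{favache}, Goto \cite{goto} gave classes of lifts whose trajectories
approach $\mathbb{M}$, and Hoang and Dochain \cite{hoang} obtained global
attraction for a stirred reactor. The standard lift of a process $\dot q=X(q)$,
with a damping term, is
\begin{equation}
f=\kappa\,[\sigma-S(q)]+X(q)\cdot[\gamma-S_q(q)] . \tag{1.3}
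\end{equation}
We shall see that for a nonlinear process it may fail to preserve stability
whatever the value of $\kappa$. We know of no work in this line that
constructs stability-preserving Hamiltonians for general processes.

Two other subjects contain related results. In Hamilton--Jacobi theory,
concave--convex Hamiltonians are known to propagate convexity \cite{rw}; see
\cite{all,linliu} for viscosity solutions, and \cite{lm} for necessary and
sufficient conditions for parabolic equations. In optimal growth theory,
Eqs.~(1.1) with a constant gauge rate $\kappa$, run backwards, govern a problem
with discount rate $\kappa$. Sorger and Montrucchio \cite{sorger} showed that
smooth dynamics on a compact set are optimal for some concave problem when the
discount rate is large. In discrete time, Mitra and Sorger \cite{ms} obtained
necessary and sufficient conditions for a policy and a value function to come
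from a concave problem. Their inequality, which involves pairs of states, is
the closest antecedent of our Eq.~(4.1).

We first characterize the flows that preserve stability (Sections 2 and 3).
This criterion is a variant of those just quoted, and serves as a tool. We
then find the least gauge rate that such a flow needs in order to generate a
given process (Section 4). The lower bound holds for arbitrary $f$. It is
matched by $C^\infty$ Hamiltonians, on domains that need not be bounded, and
these Hamiltonians also obey the conservation laws and extensivity. In
particular the gauge variable, which is constant in the dissipative examples
of \cite{bv}, has to evolve.

A constant rate is not always sufficient: it fails already for Newton's law of
cooling between two ideal gases. Our main result (Section 5) removes this
restriction. \textit{Every process of a system has a stability-preserving
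Hamiltonian, defined on the whole phase space, if and only if the entropy and
its Legendre transform both diverge at the boundaries of their domains.}
Finally we show (Section 6) that these Hamiltonians also cure the growth of
errors, as soon as their gauge rate is bounded below by a positive constant.

\section{Stability in the extended thermodynamic space}

Since $p_0$ does not occur in the first three equations (1.1), we work with
points $z=(\sigma,q,\gamma)$ and identify $\mathbb{M}$ with its projection.
The phase space is $\mathbb{P}=\mathbb{R}\times Q\times G$, where $Q$ and $G$
are open convex subsets of $\mathbb{R}^n$. Smooth means $C^\infty$, and $c$
denotes positive constants.

A shift along a thermodynamic manifold satisfies $d\sigma=\gamma\cdot dq$. The
manifold is locally stable when the metric $ds^2=-d\gamma\cdot dq$ is
non-negative on it. Global stability is expressed through
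\begin{equation}
\Delta(z,z')=\sigma'+\gamma'\cdot(q-q')-\sigma . \tag{2.1}
\end{equation}
A set satisfies $\Delta\ge0$ for all pairs of its points exactly when it
consists of points and supporting planes of a concave entropy, which one may
take to be $\inf_{z'}[\sigma'+\gamma'\cdot(q-q')]$. This allows phase
transitions. Along a smooth curve $z(\epsilon)$ with $d\sigma=\gamma\cdot dq$,
we have
\begin{equation}
\Delta(z(\epsilon),z(0))=\tfrac12\epsilon^2ds^2+O(\epsilon^3). \tag{2.2}
\end{equation}

The system whose processes we study is assumed to be \textit{regular}. This
means that $S$ is smooth on an open convex set $\Omega$, that $g=-S_{qq}$ is
positive definite, and that the gradient $\beta=S_q$ satisfies
$|\beta|\to\infty$ at every boundary point of $\Omega$. (One extensive
variable, for instance the volume, is thus held fixed; it will be restored in
Section 4.) By \cite[Theorem 26.5]{rock}, $\beta$ is then a diffeomorphism onto
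an open convex set $\Gamma$. The Massieu potential
$\Phi(\gamma)=\max_q[S(q)-\gamma\cdot q]$ is such that $-\Phi$ is regular on
$\Gamma$, and the inverse of $\beta$ is $\hat q(\gamma)=-\Phi_\gamma$.

On $\mathbb{M}$, where $\sigma=S(q)$ and $\gamma=\beta(q)$, the function
(2.1) reduces to
\begin{equation}
D(q,q')=\Phi(\gamma')+\gamma'\cdot q-S(q)
=\Phi(\gamma')-\Phi(\gamma)-\Phi_\gamma(\gamma)\cdot(\gamma'-\gamma). \tag{2.3}
\end{equation}
This is the relative entropy of the two Gibbs states. It is convex in $q$ and
in $\gamma'$, with a non-degenerate zero at $q=q'$. Hence, for any $r>0$,
\begin{equation}
D\ge c\,|q-q'|\ \text{ if }|q-q'|\ge r,\qquad
D\ge c\,|\gamma-\gamma'|\ \text{ if }|\gamma-\gamma'|\ge r, \tag{2.4}
\end{equation}
uniformly for $q'$ in a compact subset of $\Omega$ in the first case, and for
$q$ in such a subset in the second. The departure of an arbitrary point from
$\mathbb{M}$ is measured by
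\begin{equation}
a=S(q)-\sigma,\qquad b=\Phi(\gamma)+\gamma\cdot q-\sigma,\qquad
b-a=D(q,\hat q(\gamma))\ge0 . \tag{2.5}
\end{equation}
The point lies on $\mathbb{M}$ exactly when $a=b=0$.

A \textit{process} is a smooth vector field $\dot q=X(q)$. Along it
$\dot\gamma=Y(q)\equiv-gX$. A function $f$ \textit{generates} the process when
\begin{equation}
f=0,\qquad f_\gamma=X\qquad\text{on }\mathbb{M}. \tag{2.6}
\end{equation}
The first condition makes $\mathbb{M}$ invariant \cite{mrugala,bv}, and its
derivative along $\mathbb{M}$ gives $f_q+\gamma f_\sigma=-Y$. Between two
trajectories of the process the relative entropy varies as
\begin{equation}
\dot D(q,q')=X(q)\cdot(\gamma'-\gamma)+Y(q')\cdot(q-q'). \tag{2.7}
\end{equation}

\section{Canonical transformations that preserve stability}

We call a smooth function $f$ on $\mathbb{P}$, possibly time-dependent,
\textit{admissible} when it has the following two properties.

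\begin{itemize}
\item[(H1)] It is concave in $\gamma$ at fixed $\sigma$ and $q$.
\item[(H2)] It is convex in $q$ on each plane where $\gamma$ and
$\sigma-\gamma\cdot q$ are fixed.
\end{itemize}

For two solutions $z,z'$ of (1.1), differentiation of (2.1) gives
\begin{equation}
\dot\Delta=\left[f(z)+(\gamma'-\gamma)\cdot f_\gamma(z)\right]
-\left[f(z')+(q-q')\cdot(f_q+\gamma'f_\sigma)(z')\right]. \tag{3.1}
\end{equation}
By (H1) the first bracket is at least $f(\sigma,q,\gamma')$. The point
$(\sigma+\Delta,q,\gamma')$ lies on the plane through $z'$, so by (H2) the
second bracket is at most $f(\sigma+\Delta,q,\gamma')$. An admissible $f$
therefore satisfies
\begin{equation}
\dot\Delta\ge-k\,\Delta,\qquad
k=\int_0^1f_\sigma(\sigma+\theta\Delta,q,\gamma')\,d\theta . \tag{3.2}
\end{equation}
Thus $\Delta(t)\ge\Delta(0)\exp(-\int_0^tk)$, and both $\Delta\ge0$ and
$\Delta>0$ persist in time. By (2.2), a flow that preserves $\Delta\ge0$ carries
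the manifold of a smooth concave entropy into manifolds on which $ds^2\ge0$.

For the converse we linearize (1.1) along a shift with
$d\sigma=\gamma\cdot dq$. The terms containing mixed derivatives with respect
to $\gamma$ cancel, and we obtain, as in Eq.~(6.9) of \cite{bv},
\begin{equation}
\frac{d}{dt}\,ds^2=-f_\sigma\,ds^2-f_{\gamma\gamma}(d\gamma,d\gamma)
+\left[f_{qq}(dq,dq)+2\,d\sigma\,f_{\sigma q}\cdot dq
+f_{\sigma\sigma}\,d\sigma^2\right]. \tag{3.3}
\end{equation}
Suppose that $ds^2$ remains non-negative whenever the initial manifold is a
piece of that of an entropy with negative definite Hessian. Every shift
$(dq,d\gamma)=(v,-\epsilon v)$ or $(-\epsilon v,v)$ with $\epsilon>0$ is
tangent to such a manifold. By continuity, the images of $(v,0)$ and $(0,v)$
also have $ds^2\ge0$. These two shifts start with $ds^2=0$, so (3.3) must be
non-negative for them. The first gives (H2) and the second gives (H1). We have
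proved:

\medskip
\noindent\textbf{(A)} \textit{The following properties are equivalent, the
initial time being arbitrary in the first two: the flow keeps $ds^2\ge0$ on
the image of every piece of a strictly stable manifold; the flow preserves the
inequality $\Delta\ge0$ for every pair of points; $f$ is admissible.}
\medskip

The Hamiltonian (1.2) violates (H1). Since an admissible flow preserves
$\Delta>0$, and also $ds^2>0$ by (3.3), it cannot create phase coexistence or
a critical point in a finite time.

Eq.~(3.2) also settles the case of the deformations at fixed $q$ considered in
Section 5 of \cite{bv}. Let $S_t$ be a smooth family of concave entropies on
$Q$, and take $G=\mathbb{R}^n$. If an admissible flow with $f_\sigma\le\kappa$
produces this family at fixed $q$, then $\kappa D_t+\partial_tD_t\ge0$, which
says that $\kappa S_t+\partial_tS_t$ is concave. Conversely, under this
condition $f=\kappa(\sigma-S_t)-\partial_tS_t$ is admissible and produces the
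family.

\section{Hamiltonians with a constant gauge rate}

Let the process $X$ be given on an open convex range of states
$Q\subset\Omega$, possibly $\Omega$ itself, and let $G$ be the convex hull of
$\beta(Q)$. We define
\begin{equation}
\kappa_*=\sup_{q\ne q'\in Q}\ \frac{-\dot D(q,q')}{D(q,q')} . \tag{4.1}
\end{equation}
Applied to two trajectories on $\mathbb{M}$, Eq.~(3.2) shows that any
admissible generator has $\sup f_\sigma\ge\kappa_*$. If a trajectory relaxes
to an equilibrium, then $\kappa_*>0$. In that case no generator independent of
$\sigma$ preserves stability. This applies to Eq.~(4.14) of \cite{bv}, with or
without the quadratic terms suggested there.

We now show that the bound is sharp. Choose linear coordinates $q=(x,y)$ in
which the $y$'s are the linear quantities conserved by $X$, and let $\xi$ be
the components of $\gamma$ conjugate to $x$. A Hamiltonian that depends on
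$\gamma$ only through $\xi$ conserves $y$ in the whole space. The variable
$\xi$ ranges over the convex hull $G_x$ of the open set $S_x(Q)$. Given
$\kappa>\kappa_*$, we write $\kappa=\kappa_*+3\epsilon$ and
$\kappa_1=\kappa_*+\epsilon$, and we set
\begin{align}
U(q,\xi)&=-\kappa_1S(q)+X(q)\cdot[\xi-S_x(q)], \notag\\
\ell_{q'}(q)&=-\kappa_1[\Phi(\gamma')+\gamma'\cdot q]-Y(q')\cdot(q-q').
\tag{4.2}
\end{align}
Thus $\kappa_1\sigma+U$ is the standard lift (1.3), and $\ell_{q'}$ is affine
in $q$. Eqs.~(2.3), (2.7) and (4.1) give
\begin{equation}
U(q,S_x(q'))-\ell_{q'}(q)=\kappa_1D+\dot D\ge\epsilon D(q,q'). \tag{4.3}
\end{equation}
We replace $U$ by its \textit{convex envelope} in $q$,
\begin{equation}
K_0(q,\xi)=\inf\Big\{\sum_i\alpha_iU(q_i,\xi):\ q_i\in Q,\ \alpha_i\ge0,\
\sum_i\alpha_i=1,\ \sum_i\alpha_iq_i=q\Big\}. \tag{4.4}
\end{equation}
This function is convex in $q$. It is also concave in $\xi$, being an infimum
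of affine functions. By (4.3) it is finite for $\xi\in S_x(Q)$, hence by
concavity on the whole of $O=Q\times G_x$.

The envelope \textit{coincides with $U$ near the graph}
$N=\{\xi=S_x(q)\}$. To see this, fix $(q_1,\xi_1)\in N$ and put
$R(q)=U(q,\xi_1)-\ell_{q_1}(q)$. We have $R(q_1)=0$ and
$R\ge\epsilon D(\cdot,q_1)$. Hence $\ell_{q_1}$ is tangent to $U(\cdot,\xi_1)$
at $q_1$, and $U_{qq}(q_1,\xi_1)\ge\epsilon g$. There is thus a ball around
$q_1$ on which $U(\cdot,\xi)$ is convex for all $\xi$ near $\xi_1$. Outside
this ball, (2.4) gives $1+|q|\le cR(q)$. For a small $r>0$ and a coordinate
vector $e_i$, the points $\xi_1\pm re_i$ belong to $S_x(Q)$. So by (4.3) the
functions
\[
R(q)\pm rX^i(q)=U(q,\xi_1\pm re_i)-\ell_{q_1}(q)
\]
are bounded below by affine functions. It follows that $|X(q)|\le cR(q)$
outside the ball. Now let $T$ be the affine function tangent to
$U(\cdot,\xi)$ at $q_2$, for $(q_2,\xi)$ close to $(q_1,\xi_1)$. Then
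\[
U(q,\xi)-T(q)=R(q)+X(q)\cdot(\xi-\xi_1)+(\ell_{q_1}-T)(q).
\]
Outside the ball the last two terms are a uniformly small fraction of $R$, and
inside it $U\ge T$ by convexity. Hence $T\le U(\cdot,\xi)$ on $Q$, and
$K_0(q_2,\xi)=U(q_2,\xi)$.

Away from $N$ the envelope may have singularities. We claim that for any
continuous function $\eta>0$ on $O$ there is a smooth function $K$ such that
\begin{equation}
K=U\ \text{ near }N,\qquad K_{qq}\ge-\eta,\qquad K_{\xi\xi}\le\eta .
\tag{4.5}
\end{equation}
Since a partition of unity requires approximation of first derivatives, we
begin by making $K_0$ continuously differentiable. For this we use the
Moreau--Yosida regularization of saddle functions \cite{aw}, with a parameter
that depends on the point $w=(q,\xi)$.

Let $V$ be an open neighbourhood of $N$ on which $K_0=U$. Take a locally finite
smooth partition of unity $\psi_j$ on $O$, with compact supports $C_j$, each
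contained in $V$ or disjoint from $N$. A finite convex--concave function is
locally Lipschitz \cite[Theorem 35.1]{rock}; let $\Lambda_j\ge1$ be a Lipschitz
constant of $K_0$ near $C_j$. Put $\lambda=\mu^2$ with
$\mu=\sum_j\epsilon_j\psi_j$ and $\epsilon_j>0$. By a choice of the
$\epsilon_j$, we can make $\lambda$, its first two derivatives and
$|\nabla\lambda|^2/\lambda=4|\nabla\mu|^2$ as small as we wish on all the
$C_j$ simultaneously. Define
\begin{equation}
K^\sharp(w)=\min_{q'}\max_{\xi'}E(w;q',\xi'),\qquad
E=K_0(q',\xi')+\frac{|q'-q|^2-|\xi'-\xi|^2}{2\lambda(w)} . \tag{4.6}
\end{equation}
For $w\in C_j$, the minimax theorem provides a saddle point of $E$ on a small
product of closed balls around $w$. Comparison with $q'=q$ and with $\xi'=\xi$
shows that $|q'-q|,|\xi'-\xi|\le2\Lambda_j\lambda$. The saddle point is thus
interior when $\lambda$ is small, and it is then a saddle point on all of $O$.
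It is unique by strict convexity and concavity, and so depends continuously on
$w$. If $(q',\xi')$ and $(q_1',\xi_1')$ are the saddle points for $w$ and
$w_1$, the difference $K^\sharp(w_1)-K^\sharp(w)$ lies between
\[
E(w_1;q_1',\xi')-E(w;q_1',\xi')\quad\text{and}\quad
E(w_1;q',\xi_1')-E(w;q',\xi_1').
\]
The term $K_0$ cancels in both expressions. Hence $K^\sharp$ is $C^1$, with
gradient $E_w$ evaluated at the saddle point. If $C_j\subset V$, the saddle
point equations turn this gradient into
$\nabla K_0(q',\xi')+O(\Lambda_j^2|\nabla\lambda|)$. So $K^\sharp$ is as close
as we wish to $K_0$ in $C^1(C_j)$ for these $j$.

For $w$ near a given point of $C_j$, we may restrict $q'$ and $\xi'$ in (4.6)
to fixed balls on which $|q'-q|,|\xi'-\xi|\le4\Lambda_j\lambda$. Let $(q,q')$
move along a straight line at fixed $\xi,\xi'$, and denote by $d$ and $d^2$ the
derivatives along this line. With $v=q'-q$ we have
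\[
d^2\frac{|v|^2}{2\lambda}
=\frac1\lambda\Big|dv-v\frac{d\lambda}{\lambda}\Big|^2
-\frac{|v|^2d^2\lambda}{2\lambda^2},\qquad
d^2\frac{-1}{2\lambda}=-\frac{(d\lambda)^2}{\lambda^3}
+\frac{d^2\lambda}{2\lambda^2}.
\]
The second derivative of the last term of $E$ is therefore at least
\[
-16\Lambda_j^2\left(|\nabla^2\lambda|+|\nabla\lambda|^2/\lambda\right)|dq|^2 .
\]
After addition of a small multiple of $|q|^2$, the function $E$ is thus jointly
convex in $(q,q')$. This property survives the maximization over $\xi'$, and
the minimization over $q'$ then leaves a convex function of $q$. For small
$\epsilon_j$ we obtain $K^\sharp_{qq}\ge-\eta/4$ in the sense of distributions.
Exchanging $\min$ and $\max$ gives $K^\sharp_{\xi\xi}\le\eta/4$ in the same
way.

Finally let $K_j=K_0$ if $C_j$ meets $N$, and otherwise let $K_j$ be a
mollification of $K^\sharp$ near $C_j$, at a small scale. On $C_j$ each $K_j$
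is smooth, satisfies the inequalities in (4.5) with $\eta/2$, and is as close
as we wish to $K^\sharp$ in $C^1$. Set $K=\sum_j\psi_jK_j$. Since
$\sum_j\psi_j=1$, its Hessian differs from $\sum_j\psi_j\nabla^2K_j$ by terms
linear in the $K_j-K^\sharp$ and their gradients. The $j$th such term can be
made smaller than $2^{-j-1}\eta$, and (4.5) follows.

It remains to absorb the error $\eta$. We use the partial Legendre transform
\[
\Psi(\xi,y)=\max_x\,[S(x,y)-\xi\cdot x].
\]
The maximum is attained inside $\Omega$. Indeed, if we complete $\xi$ into a
point $\beta(q')$ of $\Gamma$, the bracket differs from $-D(q,q')$ by a constant
at fixed $y$, so that it tends to $-\infty$ at infinity by (2.4). Moreover $S$
rises with infinite slope along any segment going from the boundary, where it
is finite, into $\Omega$ \cite[Lemma 26.2]{rock}. Hence $\Psi$ is smooth. It is
concave in $y$, and $\Psi_{\xi\xi}=-S_{xx}^{-1}>0$. Take for $\eta$ the product
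of $\epsilon$ and the smallest of the eigenvalues of $g$ and $\Psi_{\xi\xi}$,
and put
\begin{equation}
f=\kappa\sigma+K(q,\xi)-\epsilon\left[S(q)+\Psi(\xi,y)+\xi\cdot x\right].
\tag{4.7}
\end{equation}
This function is linear in $\sigma$, convex in $q$ and concave in $\xi$, hence
admissible. Near $\mathbb{M}$ it equals the lift (1.3) with coefficient
$\kappa_1$, plus $\epsilon(\sigma-S)$, plus $\epsilon(\sigma-\Psi-\xi\cdot x)$.
The last two terms vanish on $\mathbb{M}$ together with their
$\gamma$-derivatives, so that (2.6) holds. We conclude:

\medskip
\noindent\textbf{(B)} \textit{Every admissible generator of $X$ on
$\mathbb{P}$ has $\sup f_\sigma\ge\kappa_*$. For each $\kappa>\kappa_*$ there
is a smooth admissible generator with $f_\sigma\equiv\kappa$, whose flow
conserves in the whole of $\mathbb{P}$ every linear function of $q$ conserved
by $X$.}
\medskip

The threshold $\kappa_*$ is finite when $Q$ has compact closure in $\Omega$ and
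$X$ is smooth near this closure, because then $D\ge c|q-q'|^2$ and
$\dot D=O(|q-q'|^2)$. It is also finite when $Q=\Omega$ and $X$ has compact
support. Indeed, pairs lying in a compact convex neighbourhood of the support
are covered by the previous case. For the other pairs at most one term of (2.7)
is non-zero, and (2.4) bounds it by $cD$. Multiplying $X$ by a cut-off
function, we see that \textit{any process, on any compact set of states, is
generated by a Hamiltonian of type (B) defined on all of
$\mathbb{R}\times\Omega\times\Gamma$.}

Extensivity is easily restored. Write (4.7) as $\kappa\sigma+\tilde K(q,\gamma)$
and introduce the volume $\mathcal{V}$ as a further variable. The function
$\kappa\sigma+\mathcal{V}\tilde K(q/\mathcal{V},\gamma)$ is homogeneous of
degree 1 and jointly convex in $(\sigma,q,\mathcal{V})$, and concave in the
intensive variables. It generates $\dot q=\mathcal{V}X(q/\mathcal{V})$,
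$\dot{\mathcal{V}}=0$ for the entropy $\mathcal{V}S(q/\mathcal{V})$.

As a first example, take the two baths of Section 1 with constant $L$ and
quadratic entropies, so that $g=\mathrm{diag}(g_1,g_2)$ is constant. With
$e=(1,-1)$, the process is $X=L(e\cdot\beta)\,e$, and it relaxes at the rate
$\nu=L(g_1+g_2)$. For $v=q-q'$ we have $D=\frac12v\cdot gv$ and
$\dot D=-L(e\cdot gv)^2$, whence $\kappa_*=2\nu$ by Schwarz's inequality. The
lift (1.3) has $f_{qq}=\kappa g-2L\,ge\otimes ge$, so it is admissible exactly
for $\kappa\ge2\nu$. The error $e\cdot(\gamma-\beta)$ varies as
$\mathrm{e}^{(\nu-\kappa)t}$. For $\kappa=0$ this is the growing mode found in
\cite{bv}. For $\nu<\kappa<2\nu$ the error decays although stability is not
preserved, so that our requirement is stronger than attraction.

As a second example, take the autocatalytic reaction $X=q(1-q)$, with
$S=q-q\ln q$ and $Q=(0,q_m)$, $q_m>1$. In terms of $r=q/q'$,
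\[
-\frac{\dot D}{D}=q'\rho(r)-1,\qquad
\rho(r)=\frac{r^2\ln r-r+1}{r\ln r-r+1}.
\]
We have $\rho\to3$ as $r\to1$, and $\rho\le3\max(1,r)$. (After clearing the
denominator, the difference of the two sides is convex on either side of
$r=1$, where it has a double zero.) Hence $\kappa_*=3q_m-1$. The standard lift
is never admissible here: its second derivative in $q$ contains $-2\gamma$, and
$\gamma$ is unbounded above on $G$. The passage to the envelope (4.4) is what
repairs it.

\section{Hamiltonians for arbitrary processes}

We now take $Q=\Omega$ and $G=\Gamma$, and allow the gauge rate to be
unbounded. This is needed in simple cases. Consider two ideal gases with
$S=c_1\ln q^1+c_2\ln q^2$ and temperatures $T_i=q^i/c_i$, obeying Newton's law
$X=(T_2-T_1)\,e$. As $q^1\to0$ with $q^2$ and $q'$ fixed, $-\dot D$ grows like
$1/q^1$ whereas $D$ grows like $\ln(1/q^1)$. Thus $\kappa_*=\infty$.

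We call a regular system \textit{confining} when $S\to-\infty$ at each boundary
point of $\Omega$ and $\Phi\to+\infty$ at each boundary point of $\Gamma$. The
pair of ideal gases is confining. By (2.3) and (2.4), a confining system has
the following property: if one of the states $q,q'$ stays in a compact subset
of $\Omega$ and $D(q,q')$ is bounded, so does the other.

Suppose first that $S(q_k)$ remains bounded along a sequence $q_k$ tending to a
boundary point of $\Omega$. We show that the dissipative process $X=\beta$ has
no admissible generator. Fix $q_*\in\Omega$ and $\gamma_*\in\Gamma$, and
consider the numbers $f(S(q_k),q_k,\gamma_*)$. The planes through these points
have bounded values of $\sigma-\gamma_*\cdot q$. By (H2), applied with the
tangent at $q=q_*$, these numbers are therefore bounded below. But (H1) and
(2.6) bound them above by $\beta(q_k)\cdot[\gamma_*-\beta(q_k)]$, which tends
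to $-\infty$.

Suppose next that $\Phi(\gamma_k)$ remains bounded along a sequence $\gamma_k$
tending to a boundary point of $\Gamma$. Then $q_k=\hat q(\gamma_k)$ tends to
infinity, while $\sigma_k=\Phi(\gamma_k)+\gamma_k\cdot q_*$ is bounded. Take
the process for which $Y(q)=q$. By (H1), applied with the tangent at
$\gamma=\gamma_*$, the numbers $f(\sigma_k,q_*,\gamma_k)$ are bounded above.
But (H2) and (2.6) bound them below by $q_k\cdot(q_k-q_*)$, which tends to
$+\infty$. A system that is not confining thus always has a process with no
admissible generator.

To prove the converse, we shall split the process into pieces with compact
support. Each piece is lifted in a thin layer around $\mathbb{M}$, and its
defects are compensated by functions that are strongly convex in the layer but
small far from it. We first construct these functions.

Put $u=\sigma-S(q)$, and let $C$ and $C'$ be compact subsets of $\Omega$, with
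$C$ in the interior of $C'$. We claim that for each $0<\delta<1$ there is a
smooth convex function $A(\sigma,q)$ on $\mathbb{R}\times\Omega$,
non-decreasing in $\sigma$ and vanishing where $u=0$, such that
\begin{align}
&d^2A\ge\frac c\delta|dq|^2,\quad A_\sigma\ge\frac c\delta
&&\text{if }q\in C,\ |u|\le\delta^2, \tag{5.1}\\
&A=\delta\,F\Big(\frac{u}{\delta^2+\mu_0^2}\Big)
&&\text{if }q\notin C',\ u<\min_{q'\in C'}D(q,q'). \tag{5.2}
\end{align}
Here $d$ and $d^2$ are derivatives along any straight line in the $(\sigma,q)$
space. The constants $c,\mu_0>0$ and the smooth function $F$ do not depend on
$\delta$.

We define $F$ by $F(0)=0$, with $F'(\theta)=\exp[-1/(\theta+2)]$ for
$\theta>-2$ and $F'=0$ otherwise. It is convex, and $F'\le16F''$ for
$|\theta|\le2$. Let $C_1$ be a compact neighbourhood of $C$ in the interior of
$C'$. Choose a smooth function $\mu(q)$ equal to $0$ on $C$ and to a constant
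$\mu_0>0$ outside $C_1$. After multiplying it by a small factor, we may assume
that
\[
2\,|d^2(\mu^2)|+64\,(d\mu)^2\le\tfrac12\,g(dq,dq).
\]
Put $\tau=\delta^2+\mu^2$ and $\theta=u/\tau$. Differentiating $\tau\theta=u$
twice gives $\tau d^2\theta=g(dq,dq)-\theta\,d^2\tau-2\,d\tau\,d\theta$. We
complete the square in $d\theta$ and use $(d\tau)^2/\tau\le4(d\mu)^2$. For
$-2<\theta\le2$ this yields
\begin{equation}
d^2F(\theta)\ge\frac{F'}{\tau}\left[g(dq,dq)-\theta\,d^2\tau
-\frac{F'}{F''}\frac{(d\tau)^2}{\tau}\right]\ge\frac{F'}{2\tau}\,g(dq,dq).
\tag{5.3}
\end{equation}
For $\theta\le-2$, all derivatives of $F(\theta)$ vanish.

To deal with large $u$, let $\tau_0=\delta^2+\mu_0^2$, and let $\chi(u)$ be a
smooth function equal to $1$ for $u\le1$ and to $0$ for $u\ge2$. The function
\[
H=\chi(u)\,F(u/\tau)+[1-\chi(u)]\,F(u/\tau_0)
\]
has a non-negative Hessian outside the compact set
$Z=\{q\in C_1,\ \delta^2\le u\le2\}$. For $u<\delta^2$ this follows from (5.3).
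For $u>2$ or $q\notin C_1$ it holds because $H=F(u/\tau_0)$ and $u$ is convex.
We correct $H$ on $Z$ by means of
\begin{equation}
J(\sigma,q)=\int_{C'}F_+\big(u-D(q,q')\big)\,d^nq', \tag{5.4}
\end{equation}
where $F_+$ is smooth, vanishes on the negative half-line, and has $F_+''>0$ on
the positive one. The argument
$u-D(q,q')=\sigma-S(q')-\beta(q')\cdot(q-q')$ is affine in $(\sigma,q)$. So $J$
is convex, and it vanishes for $u\le\min_{C'}D(q,\cdot)$. On $Z$ its Hessian
\[
d^2J=\int_{C'}F_+''\,[d\sigma-\beta(q')\cdot dq]^2\,d^nq'
\]
is positive definite, because $F_+''>0$ for $q'$ near $q$ and $\beta$ is an
open map. Hence $A=\delta(H+m_\delta J)$ is convex for a large enough constant
$m_\delta$. It is constant for large negative $\sigma$, and therefore
non-decreasing in $\sigma$. In the layer (5.1) we have $\tau=\delta^2$ and
$F'(\theta)\ge F'(-1)$, so that (5.1) follows from (5.3) and from
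$H_\sigma=F'/\tau$. Eq.~(5.2) holds by construction.

The same construction applies to the concave function $-\Phi$ on $\Gamma$, with
the sets $\beta(C)$ and $\beta(C')$. It provides a convex function
$B(\tilde\sigma,\gamma)$, which we evaluate at
$\tilde\sigma=\gamma\cdot q-\sigma$. The role of $u$ is then played by $b$, and
that of $D(q,q')$ by $D(q',\hat q(\gamma))$. Both $A$ and $-B$ are admissible:
$A$ does not depend on $\gamma$, while $B$ is constant on the planes of (H2)
and convex in $\gamma$ at fixed $\sigma,q$. Both are non-decreasing in $\sigma$.
Both vanish on $\mathbb{M}$ with their $\gamma$-derivatives, since $B=0$
wherever $b=0$, and $b_\gamma=q-\hat q$ vanishes on $\mathbb{M}$.

Now let $X$ have its support in the interior of $C$. With a smooth function
$\chi_0$ supported in $[-1,1]$ and equal to $1$ near $0$, we put
\begin{equation}
P=\chi_0(a/\delta^2)\,\chi_0(b/\delta^2)\;X(q)\cdot[\gamma-\beta(q)],\qquad
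f=P+m\,(A-B). \tag{5.5}
\end{equation}
This $f$ satisfies (2.6). On the support of $P$ we have $q\in C$ and
$D(q,\hat q)\le2\delta^2$. For small $\delta$, it follows from (2.4) and from
the non-degeneracy of $D$ that $\gamma-\beta(q)$ and $q-\hat q$ are
$O(\delta)$, and that $\gamma\in\beta(C)$. On a plane of (H2), $b$ is constant,
while $da=(\beta-\gamma)\cdot dq=O(\delta)$ and $d^2a=O(1)$. When $\gamma$ alone
varies, $a$ is constant, while $db=(q-\hat q)\cdot d\gamma=O(\delta)$ and
$d^2b=O(1)$. In either case the first and second derivatives of the cut-offs
are $O(\delta^{-1})$ and $O(\delta^{-2})$, and the last factor of $P$ is
$O(\delta)$ with bounded derivatives. Hence $d^2P=O(1/\delta)$ in either case.
Likewise $P_\sigma=O(1/\delta)$. By (5.1) and its counterpart for $B$, we can
thus fix $m$, \textit{independently of $\delta$}, so that $f$ is admissible and
$f_\sigma\ge0$ for all small $\delta$.

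Finally, a partition of unity splits an arbitrary process as $X=\sum_jX_j$.
Here $X_j$ is supported in the interior of a compact set $C_j$, and the compact
neighbourhoods $C_j'$ form a locally finite family. Let $f_j$ be the function
(5.5) for $X_j$, with parameter $\delta_j$. Let
$\mathbb{P}_1\subset\mathbb{P}_2\subset\dots$ be compact sets whose interiors
exhaust $\mathbb{P}$.

Because the system is confining, $D(q,q')$ and $D(q',\hat q)$ tend to infinity
with $j$, uniformly for $z\in\mathbb{P}_k$ and $q'\in C_j'$. For each $k$ and
all large $j$, the set $\mathbb{P}_k$ therefore lies in the region (5.2) for
both $A$ and $B$, and $P$ vanishes near it. There, (5.2) shows that $f_j$ tends
to zero with all its derivatives as $\delta_j\to0$. We can thus choose
$k(j)\to\infty$ and $\delta_j$ so that, for large $j$, the $C^j$ norm of $f_j$
on $\mathbb{P}_{k(j)}$ is at most $2^{-j}$. The series
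\begin{equation}
f=\kappa_0\,[\sigma-S(q)]+\sum_jf_j,\qquad\kappa_0>0, \tag{5.6}
\end{equation}
then converges with all its derivatives on compact sets. Admissibility, the
sign of $\partial f_j/\partial\sigma$ and the conditions (2.6) pass to the sum.
We have obtained our main result:

\medskip
\noindent\textbf{(C)} \textit{For a regular system, every smooth process on
$\Omega$ has a smooth admissible generator on
$\mathbb{R}\times\Omega\times\Gamma$ if and only if the system is confining. In
that case the generator can be chosen with $f_\sigma\ge\kappa_0$, for any given
$\kappa_0>0$.}
\medskip

Newton's law between two ideal gases thus has a stability-preserving
Hamiltonian, but by (B) none with a gauge rate bounded above. On the other hand,
an entropy that stays finite at the ground state, as the Third Law requires, is
not confining. For such a system some processes can be represented only on
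restricted ranges of states, as in Section 4.

\section{Relaxation towards the equations of state}

Assume that $G=\beta(Q)$ is convex, as it is for $Q=\Omega$, and let $f$ be any
admissible generator of a process. For a trajectory $z(t)$ in $\mathbb{P}$ and
a trajectory $z'(t)$ on $\mathbb{M}$, Eqs.~(2.1), (2.3) and (2.5) give
\begin{equation}
\Delta(z,z')=D(q,q')+a,\qquad \Delta(z',z)=D(q',\hat q)-b . \tag{6.1}
\end{equation}
At a given time, choose $z'$ so that $q'=q$ in the first relation and
$q'=\hat q$ in the second. Then $D$ and its time derivative vanish, and (3.2)
becomes
\begin{equation}
\dot a\ge-k\,a,\qquad \dot b\le-\tilde k\,b, \tag{6.2}
\end{equation}
where $k$ and $\tilde k$ are averages of $f_\sigma$. If
$f_\sigma\ge\kappa_0>0$, the positive parts of $b$ and of $-a$ decay at least
like $\mathrm{e}^{-\kappa_0t}$. Since $a\le b$, the larger of the two is
$W=\max(|a|,|b|)$, and so
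\begin{equation}
W(t)\le\mathrm{e}^{-\kappa_0t}\,W(0). \tag{6.3}
\end{equation}
For a constant rate $\kappa$, subtracting the inequalities (6.2) also gives
$D(q,\hat q)\le\mathrm{e}^{-\kappa t}D_0$, where $D_0$ is the initial value.

The trajectory also stays close to the physical motion. Suppose that the flow
$\varphi_t$ of $X$ is defined on $Q$ for all $t\ge0$. Let $q_0,\hat q_0$ be the
initial values of $q,\hat q$, and put
\[
\mathcal{B}_R=\{q'\in Q:D(q_0,q')\le R\},\qquad
\hat{\mathcal{B}}_R=\{q'\in Q:D(q',\hat q_0)\le R\}.
\]
We first take a constant rate $\kappa$. If $q(t)=\varphi_t(q')$ at some time,
Eqs.~(3.2), (6.1) and (6.2) give
\[
D(q_0,q')+a(0)\le\mathrm{e}^{\kappa t}a(t)\le\mathrm{e}^{\kappa t}b(t)\le b(0),
\]
so that $q'\in\mathcal{B}_{D_0}$. When $\mathcal{B}_{D_0}$ is compact, the set
of times at which $q(t)\in\varphi_t(\mathcal{B}_{D_0})$ is closed, and it
contains $0$. It is also open, because the condition $q(t)\in\varphi_t(Q)$ is
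open and implies $q(t)\in\varphi_t(\mathcal{B}_{D_0})$. The second relation
(6.1) is used in the same way. Hence, if both sets are compact,
\begin{equation}
q(t)\in\varphi_t(\mathcal{B}_{D_0}),\qquad
\hat q(t)\in\varphi_t(\hat{\mathcal{B}}_{D_0}). \tag{6.4}
\end{equation}
Together with (6.3), this keeps the trajectory in a compact set during any
finite time, so that it exists for all $t\ge0$.

For a variable rate, we consider a confining system with $Q=\Omega$. By (6.2),
the inequalities $a>0$ and $b\le0$ persist once they hold. Since $a\le b$,
either $a\le0$ at all times or $b>0$ at all times. In the first case,
$q(t)=\varphi_t(q')$ gives $\Delta(z,z')\le0$ at time $t$. By (3.2) the same is
true at time $0$, so that $q'\in\mathcal{B}_{W(0)}$. In the second case,
$\hat q(t)=\varphi_t(q')$ gives $q'\in\hat{\mathcal{B}}_{W(0)}$ likewise. These
sets are compact, so the preceding argument keeps one of $q$ and $\hat q$ in a
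compact set during any finite time. The other one is kept in a compact set by
$D(q,\hat q)\le2W(0)$, and $\sigma$ is bounded by (6.3). We conclude:

\medskip
\noindent\textbf{(D)} \textit{Let $G=\beta(Q)$ be convex, and let $f$ be an
admissible generator with $f_\sigma\ge\kappa_0>0$. Every trajectory satisfies
(6.3) as long as it is defined. Suppose moreover that the process is defined
for all $t\ge0$. If the system is confining and $Q=\Omega$, all trajectories
are defined for all $t\ge0$, and $\mathbb{M}$ attracts the whole phase space.
If the gauge rate is constant, a trajectory for which $\mathcal{B}_{D_0}$ and
$\hat{\mathcal{B}}_{D_0}$ are compact is defined for all $t\ge0$ and obeys
(6.4).}
\medskip

An initial violation of the equations of state is therefore damped. By (6.4),
for a constant rate its effect on the state never exceeds that of an
uncertainty of relative entropy $D_0$ in the initial condition of the physical
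process.

\section{Conclusion}

The Hamiltonian representation of Balian and Valentin can be made to respect
the stability of matter as well as the thermodynamic identities. For a regular
system this is possible for any process on any compact range of states. It is
possible for all processes on the whole phase space exactly when the system is
confining. The gauge variable plays an essential part, since its rate of growth
must make up for the relative entropy that the process destroys. The least
possible bound on this rate is $\kappa_*$, and the inequality that yields this
bound also makes the equations of state attracting.

Some questions remain open. We have not decided in general whether a smooth
generator exists at the rate $\kappa_*$ itself. The conservation laws have been
imposed outside $\mathbb{M}$ only for a constant gauge rate. Finally, although
the flows transport systems with phase transitions into stable systems, the
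system on which the process takes place has been assumed free of them.

\end{document}
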